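\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\oL}{\overline{L}}

\begin{document}

\title[Hyperbolicity of cyclic covers: a short proof]{A Short Proof of Liu's Theorem on the Hyperbolicity of Cyclic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuchen Liu's theorem on the Brody hyperbolicity of cyclic covers branched along generic small deformations of a multiple of a hyperbolic divisor, with the same degree bound. The proof rescales entire curves in the total space of a line bundle and ends with one inequality for a meromorphic function. It requires no smoothness, and it handles covers and complements together.
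\end{abstract}

\maketitle

\section{Introduction}

An \textit{entire curve} in a complex space is a holomorphic map from $\bC$ to that space, and the space is \textit{Brody hyperbolic} when all its entire curves are constant. Kobayashi conjectured that general projective hypersurfaces of high degree have this property, and that their complements do too. For large degrees this is now known by work of Siu \cite{siu15}, Brotbek \cite{bro17} and Brotbek--Deng \cite{bd19}; the last paper also treats cyclic covers. A recent preprint of Guo--Hou--Xie \cite{ghx26} reaches the sharp degrees for almost every hypersurface in a projective space of large dimension.

Deformation methods produce hyperbolic examples with far less machinery; see for instance \cite{zai09, liu18, liu17}. The subject of this paper is the following result of that kind. The meaning of ``generic small deformation'' is recalled in Definition \ref{generic}.

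\begin{thm}[Liu {\cite[Theorem 2]{liu18}}]\label{main}
Let $L$ be an ample and globally generated line bundle on a smooth projective variety $X$ of dimension $n$, and let $H\in|L|$ be smooth and Brody hyperbolic. Let $m,d\geq 2$ be integers with
\[
d\mid m\qquad\text{and}\qquad m\geq d\Bigl\lceil\frac{n+2}{d-1}\Bigr\rceil .
\]
If $S$ is a generic small deformation of $mH$, then the cyclic cover $Y\to X$ of degree $d$ with branch divisor $S$ is Brody hyperbolic.
\end{thm}

We obtain it from a statement about $X$ alone. Say that an entire curve $g$ in $X$ has \textit{contact order at least $d$} with a divisor $S=(\sigma=0)$ if $\sigma\circ g$ vanishes to order at least $d$ at each of its zeros. This includes curves contained in $S$ and curves disjoint from $S$.

\begin{thm}\label{contact}
Let $L$ be an ample and globally generated line bundle on a projective variety $X$ of dimension $n$, and let $H\in|L|$ be Brody hyperbolic. Let $m,d\geq 2$ be integers with
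\[
m-\frac md>n+1 .
\]
If $S$ is a generic small deformation of $mH$, then every entire curve in $X$ having contact order at least $d$ with $S$ is constant.
\end{thm}

Here $X$ and $H$ may be singular, and $d$ need not divide $m$. For large $d$ one recovers Liu's theorem that $S$ and $X\setminus S$ are Brody hyperbolic when $m\geq n+2$.

\medskip

The proof in \cite{liu18} blows up $X\times\mathbb{A}^1$, passes to a relative ample model, and takes cyclic covers of both families. It then analyzes their special fibers, using a classification of the non-hyperbolic cyclic covers of $\bP^1$, and concludes by the openness of hyperbolicity. Our proof needs neither the families nor the classification. Write $H=(h=0)$ and let $t$ be the deformation parameter. We send an entire curve $g$ in $X$ to the curve $t^{-1}h\circ g$ in the total space of $L$. As $t\to0$, Brody's lemma yields a limit which lies in a single fiber over $H$, and so is a meromorphic function. This function is ramified over the $l$ distinct roots of a polynomial of degree $m$, to order at least $d/a_j$ over a root of multiplicity $a_j$. Nevanlinna's ramification theorem gives
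\[
l-\frac md=\sum_{j=1}^l\Bigl(1-\frac{a_j}{d}\Bigr)\leq 2
\]
whatever the multiplicities are, while a parameter count gives $l\geq m-n+1$.

Several ideas are borrowed. Zaidenberg \cite[Proposition 1.3 and Theorem 2.1]{zai09} studied deformations of a double cone by trapping a Brody limit in a generator, counting parameters, and applying the defect relation. We follow that plan, but weight all the roots where he counts the simple ones. Lemma \ref{roots} is Liu's version \cite[Lemma 14]{liu18} of Zaidenberg's count, and we reprove it. The substitution $h/t$ is the coordinate form of the degeneration used by Liu, and also underlies that of Mori \cite{mor75}. Carrying multiplicity conditions through a Brody limit is standard for normal families \cite{ber06} and for orbifolds \cite{cw09}. The contribution of this paper is to combine these ideas so that no family and no cover has to be studied, and to replace the classification by the inequality above.

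\subsection*{Structure of the paper}
Section \ref{limit} constructs the limit function. Section \ref{proofs} proves Theorems \ref{contact} and \ref{main}. Apart from textbook facts, these sections quote only Nevanlinna's theorem, and for Theorem \ref{main} even that can be traded for the Riemann--Hurwitz formula (Remark \ref{rh}). Section \ref{applications}, which is not needed for Theorem \ref{main}, treats complements and the sharper bounds that Liu obtains under additional hypotheses.

\subsection*{Notation}
The ground field is $\bC$. From here on $X$, $L$ and $H=(h=0)$ are as in Theorem \ref{contact}, with $n\geq1$, and $s=(s_1,\dots,s_N)$ is a basis of $H^0(X,L)$. The letter $L$ also denotes the total space, with projection $\pi:L\to X$ and fibers $L_x$. Convergence of maps is always locally uniform. Results in \cite{liu18} and \cite{zai09} are numbered as in the arXiv versions.

\section{Construction of the Limit Function}\label{limit}

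\subsection{The total space of \texorpdfstring{$L$}{L}}

Let $V$ be the vector space of tuples $F=(F_1,\dots,F_m)$, where $F_i$ is a form of degree $i$ in $N$ variables. Given $F\in V$, put
\[
P(u):=u^m+\sum_{i=1}^m F_i(s(x))\,u^{m-i}\in L_x^{\otimes m}\qquad(x\in X,\ u\in L_x).
\]
Once $L_x$ is identified with $\bC$, the restriction $P_x$ of $P$ to $L_x$ is a monic polynomial of degree $m$. Changing the identification only rescales its roots. For $t\neq0$ let $S_t$ be the zero divisor of the section
\begin{equation}\label{sigma}
\sigma_t:=h^m+\sum_{i=1}^m F_i(s)\,h^{m-i}t^i=t^mP(h/t).
\end{equation}

\begin{defn}[cf.\ {\cite[Definition 10]{liu18}}]\label{generic}
A property holds for a \textit{generic small deformation} of $mH$ if, for each $F$ in some non-empty Zariski open subset of $V$, there is $\epsilon=\epsilon(F)>0$ such that $S_t$ has the property whenever $0<|t|\leq\epsilon$.
\end{defn}

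To take limits in $L$ we add one point at infinity, as in the usual projective cone over $X$. Choose $k\geq2$ with $L^{\otimes k}$ very ample, and embed $X$ in $\bP^M$ by a basis $\tau_0,\dots,\tau_M$ of $H^0(X,L^{\otimes k})$. Define a holomorphic map $\iota:L\to\bP^r$, where $r=N+M+1$, by
\begin{equation}\label{iota}
\iota(u):=\bigl[u^k:u\,s_1(x)^{k-1}:\dots:u\,s_N(x)^{k-1}:\tau_0(x):\dots:\tau_M(x)\bigr]\qquad(u\in L_x).
\end{equation}
Its image does not contain $v:=[1:0:\dots:0]$.

\begin{lem}\label{cone}
Sending the point at infinity to $v$ extends $\iota$ to a homeomorphism from the one-point compactification of $L$ onto $\iota(L)\cup\{v\}$.
\end{lem}

\begin{proof}
The last block of coordinates in \eqref{iota} determines $x$. The middle block then determines $u$, since some $s_j(x)$ is non-zero. So $\iota$ is injective. For a Hermitian metric on $L$, the first coordinate has norm $\|u\|^k$, and the others are $O(1+\|u\|)$ because $X$ is compact. Hence $\iota(u)\to v$ as $\|u\|\to\infty$. The extension is thus a continuous injection of a compact space into a Hausdorff space.
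\end{proof}

We identify $L$ with $\iota(L)$, and write $\oL$ for the compact set $L\cup\{v\}\subset\bP^r$.

\subsection{Rescaling entire curves}

We use Brody's lemma \cite{bro78} with affine changes of parameter, as in \cite{zal75}. The standard proof is included for convenience.

\begin{lem}[Brody]\label{brody}
Let $f_\nu$ be a sequence of non-constant entire curves in a projective space. After each $f_\nu$ is composed with a suitable affine automorphism of $\bC$, a subsequence converges to a non-constant entire curve.
\end{lem}

\begin{proof}
Measure derivatives in the Fubini--Study metric. After an affine change we may assume $\|f_\nu'(0)\|\geq\nu$. Let $(1-|z|)\|f_\nu'(z)\|$ attain its maximum $R_\nu\geq\nu$ on the closed unit disc at $c_\nu$, and put $b_\nu:=(1-|c_\nu|)/R_\nu$. The derivative of $z\mapsto f_\nu(c_\nu+b_\nu z)$ has norm $1$ at $0$, and norm at most $2$ for $|z|\leq R_\nu/2$. Now apply the Arzel\`a--Ascoli theorem.
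\end{proof}

The next proposition is where the hyperbolicity of $H$ enters. It does not involve $F$, $m$ or $d$.

\begin{prop}\label{rescale}
Let $g_\nu$ be non-constant entire curves in $X$, and let $t_\nu\to0$ with $t_\nu\neq0$. After passing to a subsequence and reparametrizing the $g_\nu$ affinely, there are a point $x\in H$ and a non-constant meromorphic function $\varphi:\bC\to L_x\cup\{\infty\}$ such that the maps
\[
f_\nu:=t_\nu^{-1}\,h\circ g_\nu:\bC\to L
\]
converge to $\varphi$ away from the poles of $\varphi$.
\end{prop}

\begin{proof}
The $f_\nu$ are non-constant, since $\pi\circ f_\nu=g_\nu$. By Lemma \ref{brody} we may assume that they converge to a non-constant entire curve $f$ in $\bP^r$. It takes values in $\oL$, and $A:=f^{-1}(v)$ is closed and discrete. On $\bC\setminus A$ the convergence takes place in $L$, by Lemma \ref{cone}. There $f$ is a holomorphic map to $L$, and
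\[
h\circ\pi\circ f=\lim h\circ g_\nu=\lim t_\nu f_\nu=0 .
\]
Thus $\pi\circ f$ maps $\bC\setminus A$ into $H\subset\bP^M$. By \eqref{iota} this map is given by the last $M+1$ homogeneous coordinates of $f$, and cancelling their common zeros extends it holomorphically across $A$. The extension is an entire curve in $H$, hence a constant $x$.

So $f|_{\bC\setminus A}$ is a non-constant holomorphic function $\varphi$ with values in the line $L_x$. At each point of $A$ it tends to infinity, by Lemma \ref{cone}, and therefore has a pole.
\end{proof}

\section{Proofs of the Theorems}\label{proofs}

\subsection{Roots and ramified values}

We first specify the generic choice of $F$.

\begin{lem}\label{roots}
Let $m>n$. There is a non-empty Zariski open set $V^\circ\subset V$ such that, for all $F\in V^\circ$ and all $x\in H$, the polynomial $P_x$ has at least $m-n+1$ distinct roots.
\end{lem}

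\begin{proof}
In the space $\bC^m$ of monic polynomials of degree $m$, let $W$ consist of those with at most $m-n$ distinct roots. It is the image of a finite union of $(m-n)$-dimensional linear spaces under the finite map from roots to coefficients. So $W$ is Zariski closed of codimension $n$, and
\[
B:=\{(x,F)\in H\times V: P_x\in W\}
\]
is Zariski closed, as one sees by trivializing $L$ locally. For fixed $x$, the linear map $F\mapsto(F_i(s(x)))_i$ is onto $\bC^m$, because $s(x)\neq0$. Hence
\[
\dim B\leq (n-1)+(\dim V-n)<\dim V .
\]
Since $H$ is projective, the image of $B$ in $V$ is a proper closed subset. Let $V^\circ$ be its complement.
\end{proof}

The second ingredient is a classical consequence of the defect relation in one variable.

\begin{thm}[Nevanlinna; see {\cite[Chapter 2]{hay64}}]\label{nev}
Let $\varphi$ be a non-constant meromorphic function on $\bC$, and let $p_1,\dots,p_l\in\bP^1$ be distinct. Suppose that every solution of $\varphi(z)=p_j$ has multiplicity at least $\mu_j\in\{1,2,\dots,\infty\}$, where $\mu_j=\infty$ means that $p_j$ is omitted. Then $\sum_{j}(1-1/\mu_j)\leq2$.
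\end{thm}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{contact}]
Fix $F\in V^\circ$. If no $\epsilon(F)$ works, there are non-zero $t_\nu\to0$ and non-constant entire curves $g_\nu$ having contact order at least $d$ with $S_{t_\nu}$. Affine reparametrization preserves this condition, so we may take $f_\nu$, $x$ and $\varphi$ as in Proposition \ref{rescale}. Trivialize $L$ near $x$ and write
\[
P_x(u)=\prod_{j=1}^l(u-p_j)^{a_j},
\]
where $p_1,\dots,p_l$ are the distinct roots. Then $\sum_j a_j=m$, and $l\geq m-n+1$ by Lemma \ref{roots}.

Suppose that $\varphi$ takes the value $p_j$ at $z_0$ with multiplicity $\mu$. On a small disc about $z_0$ we have $g_\nu\to x$, and \eqref{sigma} gives a convergent sequence of holomorphic functions
\[
t_\nu^{-m}\,\sigma_{t_\nu}\circ g_\nu=P\circ f_\nu\longrightarrow P_x\circ\varphi .
\]
The limit has a zero of order $a_j\mu$ at $z_0$. By Hurwitz's theorem, for large $\nu$,
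\begin{equation}\label{hurwitz}
a_j\mu=\text{the sum of the orders of the zeros of $\sigma_{t_\nu}\circ g_\nu$ near $z_0$}.
\end{equation}
This sum is non-empty and each term is at least $d$, so $\mu\geq d/a_j$. Theorem \ref{nev} with $\mu_j=\lceil d/a_j\rceil$ now gives
\begin{equation}\label{chain}
2\geq\sum_{j=1}^l\Bigl(1-\frac1{\mu_j}\Bigr)\geq\sum_{j=1}^l\Bigl(1-\frac{a_j}{d}\Bigr)=l-\frac md\geq m-\frac md-n+1 .
\end{equation}
This contradicts $m-m/d>n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound on $m$ implies $m-m/d\geq n+2$, so Theorem \ref{contact} applies. The cover branched along $S=S_t$ is
\[
Y=\{(x,w): x\in X,\ w\in L_x^{\otimes m/d},\ w^d=\sigma_t(x)\}.
\]
An entire curve $(g,w)$ in $Y$ satisfies $\sigma_t\circ g=w^d$. Hence $g$ has contact order at least $d$ with $S$, and is constant. The fibers of $Y\to X$ are finite, so $(g,w)$ is constant as well.
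\end{proof}

\begin{rem}\label{rh}
For Theorem \ref{main} one can do without Nevanlinna theory. In that case every term of the sum in \eqref{hurwitz} is a multiple of $d$, and so is $m$. All zeros and poles of $P_x\circ\varphi$ then have order divisible by $d$, so $P_x\circ\varphi=\psi^d$ with $\psi$ meromorphic. The pair $(\varphi,\psi)$ lifts to a non-constant entire curve in the smooth compact model $C$ of a component of the curve $w^d=P_x(u)$. If $u$ has degree $e$ on $C$, then $w$ has degree $em/d$, so at most $em/d$ points of $C$ lie over the $l$ roots of $P_x$. The Riemann--Hurwitz formula for $u$ gives
\[
2\,\mathrm{genus}(C)-2\geq-2e+\Bigl(le-\frac{em}{d}\Bigr)=e\Bigl(l-\frac md-2\Bigr)>0 .
\]
Thus $C$ is covered by the disc, and Liouville's theorem gives a contradiction.
\end{rem}

\section{Applications}\label{applications}

\subsection{Complements}

The following contains the Brody hyperbolicity assertions of \cite[Theorem 6]{liu18}.

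\begin{cor}
If $m\geq n+2$ and $S$ is a generic small deformation of $mH$, then $S$ and $X\setminus S$ are Brody hyperbolic.
\end{cor}

\begin{proof}
Take $d=m+1$ in Theorem \ref{contact}, so that $m-m/d>m-1\geq n+1$. An entire curve in $S$ or in $X\setminus S$ has contact order at least $d$ with $S$.
\end{proof}

\subsection{Sharper bounds}

The inequality in Theorem \ref{contact} must be strict in general: for $X=\bP^1$, $L=\mathcal{O}(1)$, $m=4$ and $d=2$, the cover $Y$ is an elliptic curve. Liu lowers the bound for covers under further assumptions \cite[Theorems 3, 16 and 18]{liu18}. These results also follow from \eqref{chain}, with one supplement to Proposition \ref{rescale}.

\begin{lem}\label{nopoles}
If $X\setminus H$ is also Brody hyperbolic, then the function $\varphi$ in Proposition \ref{rescale} can be chosen without poles.
\end{lem}

\begin{proof}
Embed $X\times\bP^r$ in a projective space and apply Lemma \ref{brody} to the pairs $(g_\nu,f_\nu)$. Let $(g,f)$ be the non-constant limit. Suppose that $f\equiv v$. On any given disc, $f_\nu$ then avoids the zero section for large $\nu$, so $h\circ g_\nu$ has no zeros there. By Hurwitz's theorem $g$ lies in $H$ or in $X\setminus H$. Then $g$ is constant too, which is impossible.

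Hence $A=f^{-1}(v)$ is discrete. As in Proposition \ref{rescale}, $g$ is a constant $x\in H$ and $f$ is a meromorphic function $\varphi$ with values in $L_x$. It is non-constant because $(g,f)$ is. Now $g_\nu\to x$ on all of $\bC$. So on a small closed disc about any $a\in A$, the fiber coordinates of the $f_\nu$ in a trivialization near $x$ are holomorphic functions for large $\nu$. They converge on the boundary circle, and are therefore uniformly bounded by the maximum principle. This is incompatible with $f_\nu(a)\to v$, so $A$ is empty.
\end{proof}

When $d\mid m$, the conditions $m\geq d\lceil\frac{b}{d-1}\rceil$ and $m-m/d\geq b$ are equivalent. We use the second form.

\begin{thm}[Liu]
Let $m,d\geq2$ with $d\mid m$, and let $Y\to X$ be the cyclic cover of degree $d$ branched along a generic small deformation of $mH$. Each of the following conditions implies that $Y$ is Brody hyperbolic:
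\begin{enumerate}
\item $\gcd(d,6)=1$ and $m-m/d\geq n+1$;
\item $X\setminus H$ is Brody hyperbolic and $m-m/d\geq n+1$;
\item $X\setminus H$ is Brody hyperbolic, $d$ is odd and $m-m/d\geq n$.
\end{enumerate}
\end{thm}

\begin{proof}
In every case $m>n$. Argue by contradiction as in the proof of Theorem \ref{contact}, with the $g_\nu$ coming from entire curves in the covers. By \eqref{hurwitz}, $d$ divides $a_j\mu$, so we may take $\mu_j=d/\gcd(a_j,d)\geq d/a_j$. Let $\Sigma:=\sum_j(1-1/\mu_j)$.

In case (1), \eqref{chain} forces $\Sigma=2$. The non-zero terms of $\Sigma$ lie in $[\frac45,1)$, because $\mu_j$ divides $d$. Two such terms add up to less than $2$ and three to more than $2$, a contradiction.

In the other cases $\varphi$ may be assumed to omit $\infty$, by Lemma \ref{nopoles}, and Theorem \ref{nev} gives $\Sigma\leq1$. In case (2) this contradicts the bound $\Sigma\geq2$ from \eqref{chain}. In case (3) we get $\Sigma=1$, which is impossible since the non-zero terms lie in $[\frac23,1)$.
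\end{proof}

\end{document}
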